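\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\e}{\mathbf e}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tP}{\widetilde P}

\title[The spectrum of Rhaly operators]
{Rhaly operators on spaces of analytic functions: the complete spectral picture}
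\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\R_\eta\) be the Rhaly operator generated by a complex sequence
\(\eta\). We determine its spectrum, essential spectrum, Fredholm index and
nonzero eigenvalues on \(H^p\), \(0<p\le\infty\), on \(\BMOA\), and on every
analytic Besov space. This includes the standard weighted Bergman spaces, the
Dirichlet-type spaces and the Bloch space. The only hypothesis is that
\(\R_\eta\) is bounded. The answer is governed by a compact convex set \(K\)
of averages of \(\eta\). The essential spectrum is the union of the circles
with diameters \([0,c]\), \(c\in K\), and the spectrum consists of the
corresponding discs and the numbers \(\eta_n\). Every nonempty compact convex
set occurs as \(K\). We also find the nonzero spectrum of every bounded Rhaly
operator on \(\ell^r\) with an arbitrary weight. For the Ces\`aro-type
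operator of a positive measure, the essential spectrum is a crescent
determined by two uniform densities of the measure.
\end{abstract}
\maketitle

\section{Introduction}

A complex sequence \(\eta=(\eta_n)_{n\ge0}\) defines the Rhaly operator
\[
 \R_\eta f(z)=\sum_{n=0}^\infty\eta_n\Bigl(\sum_{k=0}^nf_k\Bigr)z^n,
 \qquad f(z)=\sum_{k=0}^\infty f_kz^k .
\]
The choice \(\eta_n=1/(n+1)\) gives the Ces\`aro operator, and the moments
\(\mu_n=\int t^n\,d\mu(t)\) of a measure on \([0,1)\) give the Ces\`aro-type
operator \(C_\mu\). Since the work of Leibowitz \cite{Leibowitz} and Rhaly
\cite{Rhaly}, the two basic questions about these operators have been when
they are bounded and what their spectra are. This paper answers the second.

We work on the Hardy spaces \(H^p\), on \(\BMOA\), and on the analytic Besov
spaces \(B^s_{p,r}\), \(s\in\mathbb R\), \(0<p,r\le\infty\), whose definition
is recalled in Subsection~\ref{sub:besov}. For \(0<p<\infty\) and
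\(\alpha>-1\), the Besov scale contains the Bergman and Dirichlet-type spaces
\[
 A^p_\alpha=B^{-(\alpha+1)/p}_{p,p},\qquad
 \mathcal D^p_\alpha=B^{1-(\alpha+1)/p}_{p,p}.
\]
It also contains \(B^p=\mathcal D^p_{p-2}\) (\(p>1\)), the Bloch space
\(\mathcal B=B^0_{\infty,\infty}\), the growth spaces
\(B^s_{\infty,\infty}\) (\(s<0\)), and the mean Lipschitz spaces
\(\Lambda^p_s=B^s_{p,\infty}\) (\(0<s<1\)); see \cite{Pavlovic}.

Boundedness has been studied intensively. Galanopoulos, Girela and Merch\'an
\cite{GGM} treated \(C_\mu\), for positive \(\mu\), on Hardy and Bergman
spaces, \(\BMOA\) and \(\mathcal B\). Galanopoulos and Girela \cite{GG1,GG2}
considered complex symbols and connected the problem with the mean Lipschitz
regularity of \(F_\eta(z)=\sum\eta_nz^n\). Shi \cite{Shi} classified the
bounded and the compact operators
\(\R_\eta:\mathcal D^p_\alpha\to\mathcal D^q_\beta\) for \(1<p,q<\infty\),
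and showed that \(F_\eta\in\Lambda^p_{1/p}\) does not suffice for boundedness
on \(H^p\) when \(p>2\). These results exhibit a large class of bounded
noncompact operators. Their symbols may oscillate, and may be much larger
than \(1/n\).

Spectra have been computed only for much more regular symbols. For the
Ces\`aro operator this was done by Brown, Halmos and Shields \cite{BHS} on
\(H^2\), and by Siskakis \cite{Siskakis} and Persson \cite{Persson} on Hardy,
Bergman and related spaces. Rhaly \cite{Rhaly} proved that if the \(\eta_n\)
are positive and distinct and \((n+1)\eta_n\to L<\infty\), then the spectrum
on \(H^2\) is \(\{\eta_n\}\cup\{|\lambda-L|\le L\}\). Related results on
sequence spaces, under regularity assumptions on the matrix, are in
\cite{Stafney,CassRhoades,Leibowitz,Yildirim}, and weighted sequence spaces
are considered in \cite{ABR,PRM}. Gallardo-Guti\'errez and Partington
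\cite{GP} removed the assumption that the limit exists when \(\eta\) is the
moment sequence of a positive measure. On \(H^2\) they found the eigenvalues
of \(C_\mu\), gave a condition for a disc to lie in the spectrum, and showed
that the spectrum lies in the closed right half-plane. Beltr\'an-Meneu, Bonet
and Jord\'a \cite{BBJ} studied the spectrum of \(C_\mu\) on \(H^\infty\) and
on growth spaces. For the Volterra integration operators, the other standard
generalization of the Ces\`aro operator, there is a spectral theory for
arbitrary symbols; see Aleman and Pel\'aez \cite{AP}. To our knowledge,
nothing comparable was available for Rhaly operators, even for \(C_\mu\) on
\(H^2\).

In this paper we assume only that \(\R_\eta\) is bounded. The space \(X\)
enters the answer through a sequence \(\kappa_n\), which is the order of
magnitude of the norm of evaluation at \(n/(n+1)\), and, for the eigenvalues,
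through an exponent \(r\). Write \(r'\) for the conjugate exponent, with
\(r'=\infty\) if \(r\le1\).
\begin{equation}\label{table}
\begin{array}{l|l|c}
X&\kappa_n&\text{exponent}\\ \hline
H^p,\quad 0<p<\infty&(n+1)^{1/p}&r=p\\
B^s_{p,r},\quad s<1/p&(n+1)^{1/p-s}&r\\
B^{1/p}_{p,r},\quad 1<r\le\infty&\log^{1/r'}(n+e)&r\\
\BMOA&\log(n+e)&r=\infty\\
\ell^r,\quad 1<r\le\infty&(n+1)^{1/r'}&r
\end{array}
\end{equation}
Let \(K_X(\eta)\) be the convex hull of the set of all limits of
\begin{equation}\label{means}
 \frac{\eta_{m+1}+\dots+\eta_n}{\log(\kappa_n/\kappa_m)}
\end{equation}
along sequences of pairs \(m<n\) with \(\kappa_n/\kappa_m\to\infty\). For
\(c\in\C\) put
\[
 \Omega_c=\{\lambda:|\lambda-c/2|<|c|/2\},\qquad
 \Gamma_c=\{\lambda:|\lambda-c/2|=|c|/2\}.
\]
Thus \(\Omega_0=\emptyset\) and \(\Gamma_0=\{0\}\). We write \(\sigma(T)\)
for the spectrum of \(T\), and \(\sigma_e(T)\) for the set of \(\lambda\)
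such that \(\lambda-T\) is not Fredholm. The index is the dimension of the
kernel minus the codimension of the range. Constants implicit in \(\lesssim\)
and \(\asymp\) may depend on the space, the symbol and \(\lambda\).

Our main result is the following.

\begin{theorem}\label{thm:main}
Let \(X\) be a space in \eqref{table}, and let \(\R_\eta\) be bounded on
\(X\). Then \(K=K_X(\eta)\) is nonempty and compact, and the following hold.
\begin{enumerate}
\item The spectrum and the essential spectrum are
\[
 \sigma(\R_\eta)=\{\eta_n:n\ge0\}\cup\bigcup_{c\in K}(\Omega_c\cup\Gamma_c),
 \qquad
 \sigma_e(\R_\eta)=\bigcup_{c\in K}\Gamma_c .
\]
\item For \(\lambda\notin\sigma_e(\R_\eta)\), the index of
\(\lambda-\R_\eta\) is \(-1\) if \(\lambda\in\bigcap_{c\in K}\Omega_c\), and
is \(0\) otherwise. For \(\lambda\in\sigma_e(\R_\eta)\setminus\{0\}\), the
range of \(\lambda-\R_\eta\) is not closed.
\item Choose integers \(m_\nu\) with \(\kappa_{m_\nu}\asymp2^\nu\). A number
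\(\lambda\ne0\) is an eigenvalue if and only if
\(\lambda\in\{\eta_n:n\ge0\}\) and
\[
 \Bigl(2^{-\nu}\prod_{k\le m_\nu,\ \eta_k\ne\lambda}
 |1-\eta_k/\lambda|^{-1}\Bigr)_{\nu\ge0}\in\ell^r .
\]
The eigenspace is then one-dimensional.
\end{enumerate}
\end{theorem}

On the remaining Hardy and Besov spaces no discs appear.

\begin{theorem}\label{thm:small}
Let \(X=H^\infty\), or let \(X=B^s_{p,r}\), where either \(s>1/p\), or
\(s=1/p\) and \(r\le1\). If \(\R_\eta\) is bounded on \(X\), then
\(\eta_n\to0\),
\[
 \sigma(\R_\eta)=\{0\}\cup\{\eta_n:n\ge0\},\qquad \sigma_e(\R_\eta)=\{0\},
\]
and every nonzero \(\eta_n\) is an eigenvalue.
\end{theorem}

For a positive sequence \(\omega\), let \(\ell^r(\omega)\) be the space with
norm \(\|(\omega_nf_n)\|_{\ell^r}\), and put
\begin{equation}\label{gamma}
 \gamma_n=\bigl\|(1/\omega_k)_{0\le k\le n}\bigr\|_{\ell^{r'}} .
\end{equation}
On this space we take \(\kappa_n=\gamma_n\). Now \(\eta_n\) need not tend to
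zero, and the averages \eqref{means} must be replaced by nonlinear ones. If
\(\lambda\ne0\) is not a subsequential limit of \(\eta\), let
\(\beta_+(\lambda)\) and \(\beta_-(\lambda)\) be the upper and lower limits of
\begin{equation}\label{beta}
 \frac{-1}{\log(\kappa_n/\kappa_m)}
 \sum_{m<k\le n,\ \eta_k\ne\lambda}\log|1-\eta_k/\lambda|
 \qquad\text{as }\kappa_n/\kappa_m\to\infty .
\end{equation}

\begin{theorem}\label{thm:seq}
Let \(1\le r\le\infty\), let \(\omega\) be any positive sequence, and let
\(\R_\eta\) be bounded on \(\ell^r(\omega)\). If \((\gamma_n)\) is bounded,
the conclusions of Theorem~\ref{thm:small} hold. Otherwise
\[
 \sigma(\R_\eta)\cup\{0\}
 =\{0\}\cup\overline{\{\eta_n:n\ge0\}}\cup\{\lambda:\beta_+(\lambda)\ge1\},
\]
and for every \(\lambda\ne0\) that is not a subsequential limit of \(\eta\):
\begin{enumerate}
\item if \(\beta_+(\lambda)<1\), then \(\lambda-\R_\eta\) is Fredholm of
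index \(0\);
\item if \(\beta_-(\lambda)>1\), then \(\lambda-\R_\eta\) is Fredholm of
index \(-1\);
\item if \(\beta_-(\lambda)\le1\le\beta_+(\lambda)\), then the range of
\(\lambda-\R_\eta\) is not closed.
\end{enumerate}
\end{theorem}

A factorable matrix \((a_nb_k)_{k\le n}\) on \(\ell^r\), with all
\(b_k\ne0\), is similar to \(\R_\eta\) on \(\ell^r(\omega)\), where
\(\eta_n=a_nb_n\) and \(\omega_n=1/|b_n|\). So Theorem~\ref{thm:seq} gives
the nonzero spectrum of all such bounded matrices, weighted means included.
For \(r=2\) it covers every weighted Hardy space, the setting of \cite{BDS}.

If \((n+1)\eta_n\to L\), then \(K_{H^p}(\eta)=\{pL\}\), and
Theorem~\ref{thm:main} gives the discs of Brown, Halmos and Shields, of
Siskakis, and of Rhaly. In general the essential spectrum is connected, the
essential spectral radius is \(\max_{c\in K}|c|\), and the spectral radius is
the larger of this number and \(\sup_n|\eta_n|\). Since
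\(K_X(\eta+\eta')\subset K_X(\eta)+K_X(\eta')\), both radii are subadditive
on Rhaly operators, although these operators do not commute. If \(\R_\eta\)
is bounded on \(H^p\) and on \(A^q_\alpha\), then
\[
 \frac1p\,\sigma_e(\R_\eta|_{H^p})
 =\frac{\alpha+2}q\,\sigma_e(\R_\eta|_{A^q_\alpha}).
\]
Corollary~\ref{cor:inverse} shows that every nonempty compact convex set
occurs as \(K\). Corollary~\ref{cor:measure} expresses the spectrum of
\(C_\mu\) directly in terms of \(\mu\).

The formal resolvent of \(\R_\eta\) is given by the products
\(P_n=\prod_{k\le n}(1-\eta_k/\lambda)\), as in \cite{BHS,Rhaly,GP}. On a
function space their moduli do not suffice: one has to control \(P\) and
\(1/P\) as coefficient multipliers. Multiplier theorems based on bounded
variation do not apply, because the dyadic sums of \(|\eta_n|\) can be
unbounded. We show instead that \(\log(1-\eta_n/\lambda)\) again generates a
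bounded Rhaly operator. This forces its partial sums to be uniformly bounded
multipliers on dyadic blocks, up to additive constants, and we can then
exponentiate. What remains is a scalar dichotomy of the kind known for
weighted shifts \cite{Ridge,BG}, where the analogues of \(\beta_\pm\) are
called Bohl exponents. The spaces \(H^p\) and \(\BMOA\) need one more step:
a Rhaly operator that is bounded on one of them automatically maps a larger
Besov space into it. This makes a description of the bounded symbols
unnecessary. From \cite{Shi} we borrow the splitting of a dyadic block of
\(\R_\eta f\) into a local term and a contribution of the earlier blocks, and
the use of block averages as test functions.

Section~\ref{sec:prelim} contains notation and elementary lemmas.
Section~\ref{sec:resolvent} solves the resolvent equation in an abstract
setting. Sections~\ref{sec:seq}, \ref{sec:besov} and \ref{sec:hardy} apply
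this to sequence spaces, to Besov spaces, and to Hardy spaces and \(\BMOA\).
Positive measures are the subject of Section~\ref{sec:measures}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and the formal resolvent}

We identify a power series with its sequence of coefficients.
\emph{Products and functions of sequences, such as \(mf\), \(m^{-1}\) and
\(e^m\), are taken termwise.} In such formulas a scalar stands for a constant
sequence. The ordinary product of power series is written \(f\times g\), and
\(\e=(1,0,0,\dots)\). Put
\[
 \Sigma f(n)=\sum_{k\le n}f_k,\qquad \nabla f(n)=f_n-f_{n-1}\quad(f_{-1}=0),
\]
so that \(\R_\eta f=\eta\,\Sigma f\) and \(\R_\eta\e=\eta\). For a polynomial
\(Q\), let \(S(Q)\) be the sum of its coefficients. We write
\(\|\cdot\|_p\) for the (quasi)norm of \(H^p\) or \(L^p(\T)\).

Each space \(X\) in this paper is a quasi-Banach space that contains the
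polynomials, has continuous coefficient functionals, and satisfies
\(\|z^n\|_X\lesssim\|z^n-z^{n+1}\|_X\). (For Besov spaces the last property
follows from \eqref{local-norm} below.) The open mapping theorem holds in
such spaces. As in Banach spaces, an operator range of finite codimension is
closed, and finite rank perturbations preserve closedness of the range, the
Fredholm property and the index.

Suppose that \(\R_\eta\) is bounded on \(X\) and that \(\lambda\ne0\) is not
a subsequential limit of \(\eta\). Choose \(n_*\) with
\(\inf_{n\ge n_*}|\eta_n-\lambda|>0\). If \(\eta_n\to0\), require also that
\(|\eta_n|\le|\lambda|/2\) for \(n\ge n_*\). Throughout the paper,
\begin{equation}\label{xi}
 \xi_n=\begin{cases}0,&n<n_*,\\ \eta_n/\lambda,&n\ge n_*,\end{cases}
 \qquad P_n=\prod_{k\le n}(1-\xi_k),\qquad
 \tP_n=\prod_{k<n}(1-\xi_k).
\end{equation}
Then \(\lambda-\R_\eta\) is a finite rank perturbation of
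\(\lambda(I-\R_\xi)\). The triangular operator \(I-\R_\xi\) is bijective on
the space of all sequences, and \(\nabla(P\,\Sigma f)=\tP\,(f-\R_\xi f)\).
Hence the unique solution of \(f-\R_\xi f=g\) satisfies
\begin{equation}\label{formal}
 P\,\Sigma f=\Sigma(\tP g),\qquad f=g+P^{-1}\R_\xi(\tP g).
\end{equation}

\begin{lemma}\label{lem:basic}
Let \(\R_\eta\) be bounded on \(X\).
\begin{enumerate}
\item The operator \(\lambda-\R_\eta\) is not surjective if
\(\lambda\in\{\eta_n:n\ge0\}\), and is injective otherwise.
\item If \(\eta_n\to0\), then \(0\in\sigma_e(\R_\eta)\).
\item If \(\eta_n\to0\) and, for every \(\lambda\ne0\), the sequences
\(P^{-1}\) and \(\tP\) are bounded multipliers on \(X\), then the conclusions
of Theorem~\ref{thm:small} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because the matrix is lower triangular with diagonal
\((\lambda-\eta_n)\). If \(\R_\eta\) were Fredholm, then for large \(N\) it
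would be injective with closed range, hence bounded below, on
\(\{f\in X:f_0=\dots=f_N=0\}\). This is incompatible with
\(\R_\eta(z^n-z^{n+1})=\eta_nz^n\) and \(\eta_n\to0\), which proves (ii).
In (iii), \eqref{formal} shows that \(I-\R_\xi\) is invertible. So
\(\lambda-\R_\eta\) is Fredholm of index \(0\) for all \(\lambda\ne0\), and
(i) and (ii) finish the proof.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let \(X\subset Y\) continuously, let \(R:Y\to X\) be bounded, and put
\(T=\lambda-R\), where \(\lambda\ne0\). Then \(T|_X\) and \(T|_Y\) have the
same kernel and isomorphic cokernels, and one has closed range if and only if
the other does.
\end{lemma}

\begin{proof}
From \(\lambda f=Tf+Rf\) we see that \(Y=TY+X\), and that \(Tf\in X\) implies
\(f\in X\). So the kernels agree, \(TX=X\cap TY\), and \(X/TX\cong Y/TY\).
The same identity and \(RT=TR\) give \(TY=\{g\in Y:Rg\in TX\}\). These
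descriptions of \(TX\) and \(TY\) prove the last assertion.
\end{proof}

\subsection{Weighted sequences and a discrete Hardy inequality}

We shall often use that convolution with \((\rho^{|\nu|})_{\nu\in\mathbb Z}\),
\(0<\rho<1\), is bounded on \(\ell^r\) for every \(0<r\le\infty\). For the
same range of \(r\), H\"older's inequality gives
\begin{equation}\label{holder}
 \sum_{i\le j}|x_i|\le\gamma_j\|x\|_{\ell^r(\omega)},
\end{equation}
with \(\gamma_j\) as in \eqref{gamma}. The next construction is the usual
discretization from the theory of Hardy inequalities. A \emph{probability
vector} is a nonnegative sequence with sum \(1\).

\begin{lemma}\label{lem:discretize}
Let \(0<r\le\infty\) and \(\gamma_j\to\infty\). Put \(j_{-1}=-1\) and
\(j_0=0\), let \(j_{\nu+1}\) be the least \(j\) with
\(\gamma_j\ge2\gamma_{j_\nu}\), and set \(k_\nu=\gamma_{j_\nu}\) for
\(\nu\ge0\). There are probability vectors \(b_\nu\) supported in
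\((j_{\nu-1},j_\nu]\) with \(\|b_\nu\|_{\ell^r(\omega)}\le2/k_\nu\).
\end{lemma}

\begin{proof}
By the triangle inequality, the \(\ell^{r'}\) norm of \(1/\omega\) on
\((j_{\nu-1},j_\nu]\) is at least \(k_\nu/2\). Take for \(b_\nu\) a
probability vector on this interval that gives equality in H\"older's
inequality. When \(r\le1\), this is a point mass where \(\omega\) is least.
\end{proof}

Call a positive sequence \(y\) \emph{decaying} if
\(y_\nu/y_\mu\lesssim\rho^{\nu-\mu}\) for some \(0<\rho<1\) and all
\(\mu\le\nu\). Call it \emph{growing} if \(1/y\) is decaying. The following
lemma is a form of Ridge's theorem on weighted shifts \cite{Ridge}; see also
\cite{BG}. We give a proof valid for all \(r\).

\begin{lemma}\label{lem:dichotomy}
Let \(0<r\le\infty\) and \(0<y_{\nu+1}\lesssim y_\nu\). Suppose that
\(\|yx\|_{\ell^r}\lesssim\|y\nabla x\|_{\ell^r}\) for all finitely supported
\(x\). Then \(y\) is decaying or growing.
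\end{lemma}

\begin{proof}
For integers \(\mu\ge L\ge1\), let \(x_\nu=e^{-\varepsilon|\nu-\mu|}\) when
\(\mu-L\le\nu<\mu+L\), and \(x_\nu=0\) otherwise. Then
\(|\nabla x(\nu)|\le(e^\varepsilon-1)x_\nu\) except at \(\nu=\mu\pm L\),
where \(|\nabla x(\nu)|\le e^{-\varepsilon(L-1)}\). Fix \(\varepsilon\) so
small that the terms of the first kind can be absorbed in the left side of
the hypothesis. We get
\[
 y_\mu\le\|yx\|_{\ell^r}\le Ce^{-\varepsilon L}(y_{\mu-L}+y_{\mu+L}),
\]
with \(C\) independent of \(\mu\) and \(L\). Fix \(L\) with
\(Ce^{-\varepsilon L}\le1/4\) and put \(Y_k=y_{kL}\). Then
\(4Y_k\le Y_{k-1}+Y_{k+1}\) for \(k\ge1\).

If \(Y\) is decreasing, this gives \(Y_k\le Y_{k-1}/3\) for all \(k\ge1\).
Otherwise \(Y_{k_0}\ge Y_{k_0-1}\) for some \(k_0\), and induction gives
\(Y_{k+1}\ge3Y_k\) for \(k\ge k_0\). Now
\(Y_{k+1}\lesssim y_\nu\lesssim Y_k\) for \(kL\le\nu\le(k+1)L\), and
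\(y_\nu\lesssim y_\mu\) for \(0\le\nu-\mu\le2L\). So \(y\) is decaying in the
first case and growing in the second.
\end{proof}

\subsection{Dyadic decompositions and analytic Besov spaces}\label{sub:besov}

Fix a nondecreasing \(\phi\in C^\infty(\mathbb R)\) that vanishes on
\((-\infty,1/2]\) and equals \(1\) on \([1,\infty)\). For \(n\ge0\) put
\(\theta_0(n)=1\) and \(\theta_j(n)=\phi(n/2^j)\), \(j\ge1\). Define
\[
 v_j=\nabla\theta_j,\qquad
 \varphi_j=\theta_j-\theta_{j+1}=\Sigma(v_j-v_{j+1}),\qquad
 \psi_j=\varphi_{j-1}+\varphi_j+\varphi_{j+1},
\]
where \(\varphi_{-1}=0\). Let \(N_{-1}=-1\), \(N_0=0\) and \(N_j=2^j\) for
\(j\ge1\), and let \(I_j\) be the set of integers in \((N_{j-1},N_{j+1})\).
Then \(v_j\) is a probability vector supported in \((N_{j-1},N_j]\). The
\(\varphi_j\) are nonnegative, are supported in \(I_j\), and have sum \(1\).
Also \(\psi_j=1\) on \(I_j\). Summation by parts gives, for every \(M\),
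\begin{equation}\label{kernel}
 |v_j(e^{it})|+2^{-j}|\varphi_j(e^{it})|\le C_M(1+2^j|t|)^{-M},
 \qquad|t|\le\pi .
\end{equation}
In particular, \(\|v_j\|_p\lesssim2^{-j/p}\) for \(0<p\le\infty\).

Let \(0<p\le\infty\) and \(a=\min\{p,1\}\). Polynomials \(G,Q\) of degree at
most \(N\), where \(N\ge1\), satisfy
\begin{equation}\label{nikolskii}
 |S(Q)|\le\|Q\|_\infty\lesssim N^{1/p}\|Q\|_p,\qquad
 \|GQ\|_p\lesssim N^{1/a-1}\|G\|_a\|Q\|_p .
\end{equation}
The first estimate is Nikol'skii's inequality. The second is Young's
inequality if \(p\ge1\). If \(p<1\), it follows by applying Nikol'skii's
\(L^p\)--\(L^1\) inequality to \(t\mapsto G(e^{it})Q(e^{i(\vartheta-t)})\)
and integrating the \(p\)th power in \(\vartheta\).

For a sequence \(m\), let \(\|m\|_{(j)}\) be the least constant in
\(\|mQ\|_p\le C\|Q\|_p\) for polynomials \(Q\) supported in \(I_j\). This
quantity is submultiplicative, its \(a\)th power is subadditive, and it is at
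least \(\max_{I_j}|m|\). By \eqref{nikolskii},
\begin{equation}\label{local-mult}
 \|m\|_{(j)}\lesssim2^{j(1/a-1)}\|G\|_a
 \quad\text{if } m=G\text{ on }I_j\text{ and }\deg G\le2^{j+3}.
\end{equation}
In particular, \(\|\varphi_i\|_{(j)}\lesssim1\) for all \(i,j\).

The kernel \(D_j(z)=\sum_{n<2^{j+1}}z^n\) satisfies
\(|D_j(e^{it})|\lesssim\min\{2^j,1/|t|\}\), and so
\(\|D_j\|_q\lesssim2^{j(1-1/q)}\) for \(1<q\le\infty\). The sequences
\(\Sigma Q\) and \(Q\times D_j\) agree for \(n<2^{j+1}\). Hence, for every
sequence \(f\),
\begin{equation}\label{split}
 \Sigma f=S_j(f)+(\psi_jf)\times D_j\quad\text{on }I_j,
 \qquad\text{where } S_j(f)=\sum_{i\le j-2}S(\varphi_if).
\end{equation}

Let \(0<r\le\infty\), and let \(\omega\) be a positive sequence with
\(\omega_{j+1}\asymp\omega_j\). The space \(B_{p,r}(\omega)\) consists of all
sequences \(f\) for which
\[
 \|f\|_{B_{p,r}(\omega)}=\bigl\|(A_j(f))_{j\ge0}\bigr\|_{\ell^r(\omega)}
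 <\infty,\qquad A_j(f)=2^{j/p}\|\varphi_jf\|_p .
\]
The choice \(\omega_j=2^{j(s-1/p)}\) gives \(B^s_{p,r}\). By \eqref{kernel}
and \eqref{nikolskii},
\begin{equation}\label{local-norm}
 \|Q\|_{B_{p,r}(\omega)}\asymp\omega_j2^{j/p}\|Q\|_p
 \quad\text{if $Q$ is supported in }I_{j-1}\cup I_j\cup I_{j+1},
\end{equation}
where \(I_{-1}=\emptyset\).

\section{The resolvent equation}\label{sec:resolvent}

In this section \(\|\cdot\|\) is the quasinorm of \(X\), and
\(\|f\|=\infty\) for \(f\notin X\).

\begin{definition}\label{def:block}
Let \(-1=n_{-1}<0=n_0<n_1<\cdots\) be integers, let \(u_\nu\) be probability
vectors supported in \((n_{\nu-1},n_\nu]\), and let \(k_\nu>0\) satisfy
\(k_{\nu+1}\ge2k_\nu\). Put \(\Phi_\nu=\Sigma(u_\nu-u_{\nu+1})\), and let
\(X_\nu\) be the set of sequences supported in
\(J_\nu=(n_{\nu-1},n_{\nu+1})\). These data form a \emph{block system} for
\(X\), with exponent \(r\in(0,\infty]\), if:
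\begin{enumerate}[label=\textup{(B\arabic*)}]
\item \(\|f\|\asymp\bigl\|(\|\Phi_\nu f\|)_{\nu\ge0}\bigr\|_{\ell^r}\) for
every sequence \(f\);
\item \(\|u_\nu\|\lesssim1/k_\nu\);
\item \(\sum_nu_\nu(n)|\Sigma f(n)|\lesssim k_\mu\|f\|\) for all \(\mu,\nu\)
and \(f\in X_\mu\).
\end{enumerate}
\end{definition}

Note that \(u_0=\e\), that \(\Phi_\nu\ge0\) is supported in \(J_\nu\), and
that \(\sum_\nu\Phi_\nu=1\). Taking \(\nu=\mu+2\) in (B3) gives
\begin{equation}\label{sum-bound}
 |S(f)|\lesssim k_\mu\|f\|,\qquad f\in X_\mu .
\end{equation}
If \(\R_\eta\) is bounded, then
\(\Phi_\nu\eta=\R_\eta(u_\nu-u_{\nu+1})\) and (B2) give
\begin{equation}\label{test}
 \|\Phi_\nu\eta\|\lesssim1/k_\nu .
\end{equation}

For the rest of the section, fix a block system and a bounded \(\R_\eta\).
Let \(\kappa\) be a nondecreasing sequence with \(\kappa_n\asymp k_\nu\) for
\(n_\nu\le n<n_{\nu+1}\). With the notation \eqref{xi}, put
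\[
 \Pi_\nu=|P_{n_\nu}|,\qquad y_\nu=\frac1{k_\nu\Pi_\nu}.
\]
The multiplier estimate that we need is
\begin{equation}\label{M}
 \|P^{\pm1}f\|+\|\tP^{\pm1}f\|\lesssim\Pi_\nu^{\pm1}\|f\|,
 \qquad f\in X_\nu,\ \nu\ge0 .
\end{equation}
Applied to monomials, it gives \(|P_n|\asymp|\tP_n|\asymp\Pi_\nu\) on
\(J_\nu\). Since \(\tP_{n_{\nu+1}}=P_{n_{\nu+1}-1}\), it follows that
\begin{equation}\label{slow}
 \Pi_{\nu+1}\asymp\Pi_\nu,\qquad y_{\nu+1}\lesssim y_\nu .
\end{equation}

\begin{proposition}\label{prop:core}
Assume \eqref{M}, and let \(T=I-\R_\xi\).
\begin{enumerate}
\item If \(y\) is decaying, then \(T\) is invertible on \(X\).
\item If \(y\) is growing, then \(TX\) is closed and has codimension one.
\item If \(y\) is neither decaying nor growing, then \(TX\) is not closed.
\item We have \(\e\in TX\) if and only if \(y\in\ell^r\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(g\in X\), and let \(f\) be the sequence solving \(Tf=g\). Put
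\(\tau_\mu=S(\tP\Phi_\mu g)\). By \eqref{sum-bound}, \eqref{test} for
\(\xi\), and \eqref{M},
\[
 |\tau_\mu|\lesssim\|\Phi_\mu g\|/y_\mu,\qquad
 \|P^{-1}\Phi_\nu\xi\|\lesssim y_\nu .
\]
On \(J_\nu\), the sequence \(\Sigma(\tP\Phi_\mu g)\) equals \(\tau_\mu\) if
\(\mu\le\nu-2\), and vanishes if \(\mu\ge\nu+2\). So \eqref{formal} gives
\[
 \Phi_\nu f=\Phi_\nu g
 +\sum_{|\mu-\nu|\le1}P^{-1}\Phi_\nu\R_\xi(\tP\Phi_\mu g)
 +\Bigl(\sum_{\mu\le\nu-2}\tau_\mu\Bigr)P^{-1}\Phi_\nu\xi .
\]
Using (B1), \eqref{M}, \eqref{slow} and the boundedness of \(\R_\xi\), we get
\begin{equation}\label{upper}
 \|\Phi_\nu f\|\lesssim\sum_{|\mu-\nu|\le1}\|\Phi_\mu g\|
 +y_\nu\Bigl|\sum_{\mu\le\nu-2}\tau_\mu\Bigr| .
\end{equation}
If \(y\) is decaying, the last term is at most
\(C\sum_{\mu\le\nu}\rho^{\nu-\mu}\|\Phi_\mu g\|\). Then
\(\|f\|\lesssim\|g\|\) by (B1), which proves (i). If \(g=\e\), then
\(\tau_0=1\) and all other \(\tau_\mu\) vanish. So \eqref{upper} also proves
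the sufficiency in (iv).

For a lower estimate, let \(d\) be finitely supported, and put
\[
 x=\Sigma d,\qquad g=\tP^{-1}\sum_\nu d_\nu u_\nu .
\]
Since \(u_\nu\in X_\nu\), conditions (B1), (B2) and \eqref{M} give
\(\|g\|\lesssim\|yd\|_{\ell^r}\). By \eqref{formal}, the solution \(f\)
satisfies \(P\,\Sigma f=\sum_\mu d_\mu\Sigma u_\mu\). On the support of
\(u_\nu\) this equals \(x_{\nu-1}+d_\nu\Sigma u_\nu\), which differs from
\(x_\nu\) by at most \(|d_\nu|\). On the same set,
\(\Sigma f=\sum_{\mu\le\nu}\Sigma(\Phi_\mu f)\). Averaging against \(u_\nu\)
and using (B3), we obtain
\[
 |x_\nu|\le|d_\nu|+C\Pi_\nu\sum_{\mu\le\nu}k_\mu\|\Phi_\mu f\| .
\]
Multiply by \(y_\nu\) and use \(k_\mu/k_\nu\le2^{\mu-\nu}\) and (B1). The
result is
\begin{equation}\label{lower}
 \|yx\|_{\ell^r}\lesssim\|yd\|_{\ell^r}+\|f\| .
\end{equation}
For \(d=\e\) we have \(g=\e\) and \(x_\nu=1\) for all \(\nu\). This proves
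the necessity in (iv).

Suppose that \(TX\) is closed. As \(T\) is injective, it is bounded below. If
\(x\) is finitely supported, then \(f\) is a polynomial, so
\(\|f\|\lesssim\|g\|\lesssim\|yd\|_{\ell^r}\). Now \eqref{lower} and
Lemma~\ref{lem:dichotomy} show that \(y\) is decaying or growing. This proves
(iii).

Finally, let \(y\) be growing. Then \(\Lambda(g)=\sum_\mu\tau_\mu\) is a
bounded functional on \(X\), and \(\Lambda(\e)=1\). If \(\Lambda(g)=0\), the
last term of \eqref{upper} equals
\[
 y_\nu\Bigl|\sum_{\mu\ge\nu-1}\tau_\mu\Bigr|
 \lesssim\sum_{\mu\ge\nu-1}\rho^{\mu-\nu}\|\Phi_\mu g\|,
\]
where \eqref{slow} handles \(\mu=\nu-1\). Hence \(\ker\Lambda\subset TX\).
By (iv), \(\e\notin TX\). Thus \(TX=\ker\Lambda\), which proves (ii).
\end{proof}

\begin{corollary}\label{cor:trichotomy}
Suppose that \(\lambda\ne0\) is not a subsequential limit of \(\eta\), and
that \eqref{M} holds. Then assertions \textup{(i)--(iii)} of
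Theorem~\ref{thm:seq} hold on \(X\). Moreover, \(\lambda\) is an eigenvalue
if and only if \(\lambda\in\{\eta_n:n\ge0\}\) and \(y\in\ell^r\), and the
eigenspace is then one-dimensional.
\end{corollary}

\begin{proof}
For \(\mu\le\nu\) put \(U=\log(\Pi_\mu/\Pi_\nu)\) and
\(V=\log(k_\nu/k_\mu)\). By \eqref{slow}, there is \(M>0\) such that
\begin{equation}\label{UV}
 \log(y_\nu/y_\mu)=U-V,\qquad |U|\le M(\nu-\mu),\qquad V\ge(\nu-\mu)\log2 .
\end{equation}
If \(n_\mu\le m<n_{\mu+1}\) and \(n_\nu\le n<n_{\nu+1}\), then \eqref{beta}
equals \((U+O(1))/(V+O(1))\). So \(\beta_\pm(\lambda)\) are the upper and
lower limits of the bounded quotient \(U/V\) as \(V\to\infty\).

If \(\beta_+<1\), then \(U\le(1-\varepsilon)V+C\) for some \(\varepsilon>0\)
and all \(\mu\le\nu\), so \(y\) is decaying. Conversely, if \(y\) is
decaying, then
\(U-V\le C-\varepsilon(\nu-\mu)\le C-\varepsilon U/M\), so \(\beta_+<1\).
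Similarly, \(\beta_->1\) gives \(U\ge(1+\varepsilon)V-C\), so \(y\) is
growing. If \(y\) is growing, then \(U-V\ge\varepsilon U/M-C\) with
\(0<\varepsilon<M\), so \(\beta_->1\). The first assertion now follows from
Proposition~\ref{prop:core} by a finite rank perturbation.

The equation \(\R_\eta f=\lambda f\) reads
\((1-\eta_n/\lambda)\Sigma f(n)=\Sigma f(n-1)\), with \(\Sigma f(-1)=0\).
It has no nonzero solution unless \(\lambda\) is a term of \(\eta\). In that
case let \(N\) be the last index with \(\eta_N=\lambda\). Then
\(\Sigma f(n)=0\) for \(n<N\), and \(\Sigma f(N)\) is arbitrary and
determines the later terms. For a nonzero solution, \(\Sigma f\) is
eventually a nonzero multiple of \(P^{-1}\). By \eqref{formal}, a nonzero
multiple of \(f\) therefore differs by a polynomial from the solution of
\(Th=\e\). Apply Proposition~\ref{prop:core}(iv).
\end{proof}

\begin{proposition}\label{prop:convex}
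Suppose that \(k_{\nu+1}\lesssim k_\nu\), that
\(\sum_{n\in J_\nu}|\eta_n|^2\to0\), and that \eqref{M} holds for every
\(\lambda\ne0\). Then the conclusions of Theorem~\ref{thm:main} hold on
\(X\), and
\begin{equation}\label{coarse}
 |\eta_{m+1}+\dots+\eta_n|\lesssim1+\log(\kappa_n/\kappa_m),\qquad m<n .
\end{equation}
\end{proposition}

\begin{proof}
Put \(L=\log(\kappa_n/\kappa_m)\). The interval \((m,n]\) is covered by
\(O(1+L)\) of the sets \(J_\nu\). So \(\sum_{m<k\le n}|\eta_k|^2\) is
\(O(1+L)\), and is \(o(L)\) as \(L\to\infty\), uniformly in \(m\). Taylor's
formula gives
\[
 \log|P_m/P_n|=\re\frac{\eta_{m+1}+\dots+\eta_n}{\lambda}
 +O\Bigl(1+\sum_{m<k\le n}|\eta_k|^2\Bigr).
\]
The left side is \(O(1+L)\) by \eqref{UV}. Taking \(\lambda=1\) and
\(\lambda=i\) proves \eqref{coarse}. Hence the set of limits of
\eqref{means} is nonempty and compact, and so is its convex hull \(K\).
The same formula gives
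\[
 \beta_+(\lambda)=\max_{c\in K}\re(c/\lambda),\qquad
 \beta_-(\lambda)=\min_{c\in K}\re(c/\lambda).
\]
For \(\lambda\ne0\), the conditions \(\re(c/\lambda)>1\) and
\(\re(c/\lambda)=1\) say that \(\lambda\in\Omega_c\) and
\(\lambda\in\Gamma_c\), respectively. Since \(K\) is convex,
\(\beta_-\le1\le\beta_+\) holds exactly when \(\lambda\in\Gamma_c\) for some
\(c\in K\). Corollary~\ref{cor:trichotomy} and Lemma~\ref{lem:basic} now give
parts (i) and (ii) of Theorem~\ref{thm:main}.

By \eqref{UV}, the numbers \(\kappa_n|P_n|\) and \(\kappa_m|P_m|\) are
comparable whenever \(\kappa_n\asymp\kappa_m\). Since
\(2\le k_{\nu+1}/k_\nu\lesssim1\), each term of either of the sequences
\((k_\nu)\) and \((2^\nu)\) is within a fixed factor of at least one, and of
boundedly many, terms of the other. So \(y\in\ell^r\) is equivalent to the
condition in part (iii).
\end{proof}

\section{The case \(X=\ell^r(\omega)\)}\label{sec:seq}

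\begin{proof}[Proof of Theorem~\ref{thm:seq}]
If \((\gamma_n)\) is bounded, then \(\eta=\R_\eta\e\in\ell^1\) by
\eqref{holder}. So \(P^{-1}\) and \(\tP\) are bounded sequences, and
Lemma~\ref{lem:basic}(iii) applies.

Let \(\gamma_n\to\infty\). Take \(n_\nu=j_\nu\), \(u_\nu=b_\nu\) and
\(k_\nu\) from Lemma~\ref{lem:discretize}. Then (B2) holds, and
\(k_\nu\le\gamma_n<2k_\nu\) for \(n_\nu\le n<n_{\nu+1}\). Condition (B1)
holds because the \(\Phi_\nu\) form a nonnegative partition of unity with at
most two nonzero terms at each point. By \eqref{holder},
\(\|f\|_{\ell^1}\le2k_\mu\|f\|\) for \(f\in X_\mu\). This gives (B3) and,
together with \eqref{test},
\begin{equation}\label{l1}
 \sum_{n\in J_\nu}|\eta_n|
 \le\sum_{|\mu-\nu|\le1}\|\Phi_\mu\eta\|_{\ell^1}\lesssim1 .
\end{equation}
Since \(\inf_n|1-\xi_n|>0\), we have
\(\bigl|\log|1-\xi_n|\bigr|\lesssim|\xi_n|\). So \eqref{l1} gives
\(|P_n|\asymp|\tP_n|\asymp\Pi_\nu\) on \(J_\nu\), which on this space is
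\eqref{M}. Corollary~\ref{cor:trichotomy} proves (i)--(iii). The formula for
the spectrum follows from these, from Lemma~\ref{lem:basic}(i), and from the
closedness of the spectrum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \(\ell^r\)]
Here \(\gamma_n=(n+1)^{1/r'}\), so \(k_{\nu+1}\lesssim k_\nu\). By
\eqref{test}, \(\eta_n\to0\). Then \eqref{l1} gives
\(\sum_{n\in J_\nu}|\eta_n|^2\to0\), and Proposition~\ref{prop:convex}
applies.
\end{proof}

\section{The case \(X=B^s_{p,r}\)}\label{sec:besov}

We treat the more general space \(X=B_{p,r}(\omega)\), where
\(0<p,r\le\infty\) and \(\omega_{j+1}\asymp\omega_j\). Note that
\(\gamma_{j+1}\le\gamma_j+1/\omega_{j+1}\lesssim\gamma_j\). When
\(\gamma_j\to\infty\), we use the notation of Lemma~\ref{lem:discretize}, so
that \(k_{\nu+1}\lesssim k_\nu\), and we put
\[
 n_\nu=N_{j_\nu},\qquad u_\nu=\sum_jb_\nu(j)v_j,\qquad
 L_\nu=\{j\ge0:j_{\nu-1}\le j\le j_{\nu+1}\}.
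\]

\begin{lemma}\label{lem:besov-block}
If \(\gamma_j\to\infty\), these data form a block system for \(X\) with
exponent \(r\). If \(\R_\eta\) is bounded on \(X\), then
\begin{equation}\label{A-sum}
 \sup_\nu\sum_{j\in L_\nu}A_j(\eta)<\infty\ \text{ if }\gamma_j\to\infty,
 \qquad
 \sum_jA_j(\eta)<\infty\ \text{ otherwise.}
\end{equation}
In both cases \((A_j(\eta))\) is bounded.
\end{lemma}

\begin{proof}
If \((\gamma_j)\) is bounded, apply \eqref{holder} to the sequence
\((A_j(\eta))\), noting that \(\eta=\R_\eta\e\in X\).

Let \(\gamma_j\to\infty\). The set \(I_j\) meets \(J_\nu\) only if
\(j\in L_\nu\), and each \(j\) lies in at most three sets \(L_\nu\). Since
\(\Sigma v_j=\sum_{i\ge j}\varphi_i\), we have
\[
 \Phi_\nu=\sum_i\bigl(\Sigma(b_\nu-b_{\nu+1})\bigr)(i)\,\varphi_i,
\]
with coefficients in \([0,1]\). Hence \(\|\Phi_\nu\|_{(j)}\lesssim1\). It
follows that \(A_j(\Phi_\nu f)\lesssim A_j(f)\), that \(A_j(\Phi_\nu f)=0\)
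for \(j\notin L_\nu\), and that
\(A_j(f)\lesssim\sum_{\nu:\,j\in L_\nu}A_j(\Phi_\nu f)\). This proves (B1).
Condition (B2) follows from
\(A_j(u_\nu)\lesssim\sum_{|i-j|\le1}b_\nu(i)\).

By \eqref{holder} and \(k_{\mu+1}\lesssim k_\mu\),
\begin{equation}\label{A-holder}
 \sum_jA_j(f)\lesssim k_\mu\|f\|_X,\qquad f\in X_\mu .
\end{equation}
For every polynomial \(Q\) and every \(i\), the Cauchy--Schwarz inequality
gives
\[
 \sum_nv_i(n)|\Sigma Q(n)|\le\|v_i\|_2\|Q\times D_i\|_2\lesssim\|Q\|_\infty .
\]
The same bound then holds with the convex combination \(u_\nu\) in place of
\(v_i\). Apply it to \(Q=\varphi_jf\), for which
\(\|Q\|_\infty\lesssim A_j(f)\), and sum over \(j\) using \eqref{A-holder}.
This proves (B3).

Finally, \eqref{test} and \eqref{A-holder} give
\(\sum_jA_j(\Phi_\mu\eta)\lesssim1\). For \(j\in L_\nu\) we have
\(\varphi_j\eta=\sum_{|\mu-\nu|\le2}\varphi_j\Phi_\mu\eta\), and
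\eqref{A-sum} follows.
\end{proof}

\begin{lemma}\label{lem:linear}
If \(\R_\eta\) is bounded on \(X\), then
\[
 \lim_{j\to\infty}\|\eta\|_{(j)}=0,\qquad
 \sup_j\|\Sigma\eta-S_j(\eta)\|_{(j)}<\infty .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:besov-block}, \(\|\psi_j\eta\|_p\lesssim2^{-j/p}\).

Suppose first that \(p<\infty\). By \eqref{local-mult},
\[
 \|\eta\|_{(j)}\lesssim2^{j(1/a-1)}\|\psi_j\eta\|_p
 \lesssim2^{-j\min\{1,1/p\}} .
\]
By \eqref{split} and \eqref{local-mult},
\[
 \|\Sigma\eta-S_j(\eta)\|_{(j)}
 \lesssim2^{j(1/a-1)}\|(\psi_j\eta)\times D_j\|_a
 \le2^{j(1/a-1)}\|\psi_j\eta\|_p\|D_j\|_{p'}\lesssim1 .
\]

Now let \(p=\infty\). For the first assertion we use Fej\'er's polynomial
\(G(z)=\sum_{1\le|k|\le M}z^{M-k}/k\), \(M\ge2\), whose supremum norm is
bounded independently of \(M\). Since \(S(G)=0\), the series \(H=\Sigma G\)
is a polynomial of degree less than \(2M\). Its \(M\)th coefficient is
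\(\sum_{k=1}^M1/k\ge\log M\). Let \(2^{j-2}\ge M\), let \(Q\) be supported in
\(I_j\), and put \(Q^*(z)=z^{-M}Q(z)\). Both \(G\times Q^*\) and its image
\(\R_\eta(G\times Q^*)=\eta\,(H\times Q^*)\) are supported in
\(I_{j-1}\cup I_j\cup I_{j+1}\). So \eqref{local-norm} gives
\[
 \|\eta\,(H\times Q^*)\|_\infty\le C\|Q\|_\infty,
\]
with \(C\) independent of \(M\) and \(j\). Rotations commute with coefficient
multipliers, so the same inequality holds with \(H(e^{i\vartheta}z)\) in
place of \(H(z)\). Integrating against
\(e^{-iM\vartheta}\,d\vartheta/2\pi\) yields
\((\log M)\|\eta Q\|_\infty\le C\|Q\|_\infty\). As \(M\) is arbitrary,
\(\|\eta\|_{(j)}\to0\).

For the second assertion, note that for \(k\in I_j\),
\[
 \sum_{n\ge k}\psi_j(n)\eta_n=S_{j+3}(\eta)-\sum_{n<k}\eta_n .
\]
Put \(m=S_{j+3}(\eta)-\Sigma\eta+\eta\). For \(Q\) supported in \(I_j\) we
obtain
\[
 |S(mQ)|=|S(\psi_j\R_\eta Q)|
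 \lesssim\omega_j^{-1}\|\R_\eta Q\|_X\lesssim\|Q\|_\infty .
\]
Applying this to the rotations of \(Q\) gives \(\|m\|_{(j)}\lesssim1\). Since
\(\|\eta\|_{(j)}\) and \(S_{j+3}(\eta)-S_j(\eta)\) are bounded, the assertion
follows.
\end{proof}

\begin{proposition}\label{prop:exp}
Let \(\R_\eta\) be bounded on \(X\). Then \(\eta_n\to0\), and the following
hold for every \(\lambda\ne0\). If \(\gamma_j\to\infty\), then \eqref{M}
holds. If \((\gamma_j)\) is bounded, then \(P^{-1}\) and \(\tP\) are bounded
multipliers on \(X\).
\end{proposition}

\begin{proof}
Lemma~\ref{lem:linear} gives \(\eta_n\to0\), so \(|\xi_n|\le1/2\) in
\eqref{xi}. Put
\begin{equation}\label{zeta}
 \zeta=\log(1-\xi)=h\xi,\qquad h=-\sum_{k\ge0}\frac{\xi^k}{k+1}.
\end{equation}
For large \(j\) we have \(\|\xi\|_{(j)}\le1/2\), and so
\(\|h\|_{(j)}^a\le\sum_k2^{-ka}\). Thus \(\sup_j\|h\|_{(j)}<\infty\), and
\(h\) is a bounded multiplier on \(X\). It follows that
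\(\R_\zeta=h\R_\xi\) is bounded on \(X\).

We may therefore apply Lemmas~\ref{lem:besov-block} and \ref{lem:linear} to
\(\zeta\). The quantities \(\|\Sigma\zeta-S_j(\zeta)\|_{(j)}\) and
\(\|\zeta\|_{(j)}\) are bounded. Moreover, \(P=e^{\Sigma\zeta}\),
\(\tP=e^{\Sigma\zeta-\zeta}\), and
\(\|e^m\|_{(j)}^a\le\sum_k\|m\|_{(j)}^{ak}/(k!)^a\) for every sequence \(m\).
Hence
\begin{equation}\label{exp}
 \|P^{\pm1}\|_{(j)}+\|\tP^{\pm1}\|_{(j)}\lesssim e^{\pm\re S_j(\zeta)} .
\end{equation}

Recall that \(|S(\varphi_i\zeta)|\lesssim A_i(\zeta)\). If \((\gamma_j)\) is
bounded, then \((S_j(\zeta))\) is bounded by \eqref{A-sum}, and \eqref{exp}
shows that \(P^{-1}\) and \(\tP\) are multipliers on \(X\).

If \(\gamma_j\to\infty\), then \eqref{A-sum} gives
\(S_j(\zeta)=S_{j_\nu}(\zeta)+O(1)\) for \(j\in L_\nu\). Since
\(n_\nu\in I_{j_\nu}\), estimate \eqref{exp} gives
\(\Pi_\nu\asymp e^{\re S_{j_\nu}(\zeta)}\). So the right side of \eqref{exp}
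is comparable to \(\Pi_\nu^{\pm1}\) for all \(j\in L_\nu\). Only these \(j\)
contribute to the norm of an element of \(X_\nu\), and \eqref{M} follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:small} for
Besov spaces]
Let \(\omega_j=2^{j(s-1/p)}\). The sequence \((\gamma_j)\) is bounded exactly
in the cases of Theorem~\ref{thm:small}. That theorem then follows from
Proposition~\ref{prop:exp} and Lemma~\ref{lem:basic}(iii).

In the other cases, \(\gamma_j\asymp2^{j(1/p-s)}\) if \(s<1/p\), and
\(\gamma_j=(j+1)^{1/r'}\) if \(s=1/p\). Thus the sequence \(\kappa\) in
\eqref{table} satisfies \(\kappa_n\asymp k_\nu\) for \(n_\nu\le n<n_{\nu+1}\).
Conjugating the coefficients of a polynomial preserves its \(H^p\) norm, so
\eqref{nikolskii} gives
\[
 \sum_n\varphi_j(n)|\eta_n|^2=S(\eta\,\varphi_j\overline\eta)
 \lesssim\|\eta\|_{(j)}A_j(\eta).
\]
Sum over \(j\in L_\nu\) and use \eqref{A-sum} and Lemma~\ref{lem:linear}.
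We get \(\sum_{n\in J_\nu}|\eta_n|^2\to0\). Together with
Proposition~\ref{prop:exp}, this verifies the hypotheses of
Proposition~\ref{prop:convex}.
\end{proof}

\begin{remark}
The same proof gives Theorem~\ref{thm:main} on every \(B_{p,r}(\omega)\) with
\(\gamma_j\to\infty\), if we take \(\kappa_n=\gamma_j\) for
\(N_j\le n<N_{j+1}\). It gives Theorem~\ref{thm:small} on all the other
spaces \(B_{p,r}(\omega)\).
\end{remark}

\section{Hardy space and \(\BMOA\) results}\label{sec:hardy}

Put \(F_j=\varphi_j\eta=\R_\eta(v_j-v_{j+1})\). By \eqref{split},
\begin{equation}\label{block}
 \varphi_j\R_\eta f=S_j(f)F_j+F_jG_j,\qquad G_j=(\psi_jf)\times D_j .
\end{equation}
On \(\T\), the termwise product \(F_jG_j\) is a convolution.

The first proposition combines H\"older's inequality with a theorem of Hardy
and Littlewood, as in \cite{GG2}, and adds a square function argument.
Related vector-valued criteria for generalized Hilbert operators appear in
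\cite{Ma}.

\begin{proposition}\label{prop:hardy}
Let \(0<p<q<\infty\). Assume that \(1/p-1/q<1\) if \(p\le1\), and that
\(q'<\min\{p,2\}\) if \(p>1\). Put \(Y=B^{1/q-1/p}_{q,p}\). Then
\(H^p\subset Y\), and every Rhaly operator that is bounded on \(H^p\) is
bounded from \(Y\) to \(H^p\).
\end{proposition}

\begin{proof}
In terms of integral means,
\(\|f\|_Y^p\asymp\int_0^1M_q(\rho,f)^p(1-\rho)^{-p/q}\,d\rho\); see
\cite{Pavlovic}. By the Hardy--Littlewood theorem \cite[Theorem~5.11]{Duren},
this integral is at most \(C\|f\|_p^p\). So \(H^p\subset Y\) continuously.

Let \(f\in Y\), and put
\[
 x_j=2^{j(1/q-1/p)}\|\varphi_jf\|_q,\qquad
 w_j=\sum_{i\le j+1}2^{(i-j)/p}x_i .
\]
Then \(\|w\|_{\ell^p}\lesssim\|x\|_{\ell^p}=\|f\|_Y\), and \eqref{nikolskii}
gives
\begin{equation}\label{w}
 |S_j(f)|+2^{j/q}\|\psi_jf\|_q\lesssim2^{j/p}w_j .
\end{equation}

Suppose that \(p\le1\). Boundedness on \(H^p\) gives
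\(\|F_j\|_p\lesssim2^{-j/p}\). Define \(b>1\) by \(1/b=1/p-1/q\). By
\eqref{nikolskii} and H\"older's inequality,
\[
 \|F_jG_j\|_p\lesssim2^{j(1/p-1)}\|\psi_jf\|_q\|D_j\|_b\|F_j\|_p
 \lesssim2^{j/q}\|\psi_jf\|_q\|F_j\|_p .
\]
So \eqref{block} and \eqref{w} give \(\|\varphi_j\R_\eta f\|_p\lesssim w_j\).
Summing the \(p\)th powers proves the claim.

Suppose that \(p>1\), and let \(\mathcal M\) be the Hardy--Littlewood maximal
operator on \(\T\). The function \(\min\{2^j,1/|t|\}^{q'}\) is even, is
nonincreasing in \(|t|\), and has integral \(O(2^{j(q'-1)})\). H\"older's
inequality in the convolution therefore gives the pointwise bound
\[
 |F_jG_j|\lesssim2^{j/q}\|\psi_jf\|_q\,
 \bigl(\mathcal M|F_j|^{q'}\bigr)^{1/q'}\quad\text{on }\T,
\]
where moduli and powers now refer to boundary values. Hence
\(|\varphi_j\R_\eta f|\lesssim2^{j/p}w_j(\mathcal M|F_j|^{q'})^{1/q'}\).
Apply the Littlewood--Paley theorem, and then the Fefferman--Stein inequality
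\cite{FS}, which says that \(\mathcal M\) is bounded on
\(L^{p/q'}(\ell^{2/q'})\). We obtain
\[
 \|\R_\eta f\|_p\lesssim
 \Bigl\|\Bigl(\sum_j2^{2j/p}w_j^2|F_j|^2\Bigr)^{1/2}\Bigr\|_p .
\]
By Khintchine's inequality and monotone convergence, the right side is at
most a constant times the supremum of \(\|\R_\eta g\|_p\) over the
polynomials
\[
 g=\sum_{j\le N}\pm2^{j/p}w_j(v_j-v_{j+1}).
\]
For \(2^{-l-1}\pi<|t|\le2^{-l}\pi\), estimate \eqref{kernel} gives
\(|g(e^{it})|\lesssim2^{l/p}\sum_j2^{-\varepsilon|j-l|}w_j\), where
\(\varepsilon=\min\{1/p,1/p'\}\). Thus \(\|g\|_p\lesssim\|w\|_{\ell^p}\).
Since \(\R_\eta\) is bounded on \(H^p\), we conclude that
\(\|\R_\eta f\|_p\lesssim\|f\|_Y\).
\end{proof}

\begin{proposition}\label{prop:bmoa}
Every Rhaly operator that is bounded on \(\BMOA\) is bounded from
\(\mathcal B\) to \(\BMOA\).
\end{proposition}

\begin{proof}
For functions \(h_j\) on \(\T\), put
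\[
 \mathcal C(h_j)=\sup_{J\ge0}\ \sup_U\ 2^J\sum_{j\ge J}\|h_j\|_{L^2(U)}^2,
\]
where \(U\) runs over the arcs of normalized length \(2^{-J}\). We use the
Littlewood--Paley description
\(\|h\|_{\BMOA}^2\asymp\mathcal C(\varphi_jh)\), which is the periodic form
of \(\mathrm{bmo}=F^0_{\infty,2}\); see \cite{FJ}.

For \(l\in\{0,1,2\}\), let \(g=\sum_{i\equiv l\ (\mathrm{mod}\ 3)}v_i\).
Then \(\|\varphi_jg\|_2^2\lesssim2^{-j}\), so \(g\in\BMOA\). If
\(j\equiv l+1\pmod3\), then \(\Sigma g\) equals the constant
\(\lceil j/3\rceil\) on \(I_j\), and hence
\(\varphi_j\R_\eta g=\lceil j/3\rceil F_j\). Using all three values of \(l\),
we get
\begin{equation}\label{carleson}
 \mathcal C\bigl((j+1)F_j\bigr)<\infty .
\end{equation}

Let \(f\) be in the unit ball of \(\mathcal B=B^0_{\infty,\infty}\). Then
\(|S_j(f)|\lesssim j+1\) and
\(|G_j(e^{it})|\lesssim\min\{2^j,1/|t|\}\). By \eqref{carleson},
\(\mathcal C(S_j(f)F_j)\lesssim1\). To estimate the convolution \(F_jG_j\) on
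an arc \(U\) of length \(2^{-J}\), split \(G_j\) into its restrictions to
\(|t|\le2^{-J}\) and to \(2^{-J}<|t|\le\pi\).

Since \(\|G_j\|_1\lesssim j+1\), the first part contributes at most
\(C(j+1)\|F_j\|_{L^2(3U)}\) to the \(L^2(U)\) norm. By \eqref{carleson}, the
squares of these numbers have sum \(O(2^{-J})\) over \(j\ge J\). By
Minkowski's inequality and \eqref{carleson}, the norm of the second parts in
\(L^2(U;\ell^2(j\ge J))\) is at most a constant times
\[
 \int_{2^{-J}<|t|\le\pi}
 \Bigl(\sum_{j\ge J}\|F_j\|_{L^2(e^{-it}U)}^2\Bigr)^{1/2}\frac{dt}{|t|}
 \lesssim(J+1)\,\frac{2^{-J/2}}{J+1}.
\]
Thus \(\mathcal C(F_jG_j)\lesssim1\), and \eqref{block} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \(H^p\) and \(\BMOA\)]
Let \(Y\) be the space of Proposition~\ref{prop:hardy} if \(X=H^p\), and let
\(Y=\mathcal B\) if \(X=\BMOA\). In both cases \(X\subset Y\), the operator
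\(\R_\eta\) maps \(Y\) boundedly into \(X\), and \eqref{table} assigns the
same \(\kappa\) and \(r\) to \(X\) and \(Y\). The theorem, the estimate
\eqref{coarse} and the fact that \(\eta_n\to0\) have been proved for \(Y\).
Lemma~\ref{lem:transfer} carries all assertions about \(\lambda\ne0\) over to
\(X\). Lemma~\ref{lem:basic}(ii) gives \(0\in\sigma_e(\R_\eta)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small} for \(H^\infty\)]
Here \(\eta=\R_\eta\e\in H^\infty\subset\ell^2\), so \(\eta_n\to0\). Every
sequence in \(\ell^2\) is a multiplier on \(H^\infty\), since it acts by
convolution with an integrable function. Let \(\lambda\ne0\), and define
\(\zeta\) and \(h\) by \eqref{zeta}. As \(h+1\in\ell^2\), the operator
\(\R_\zeta=h\R_\xi\) is bounded, and \(\zeta=\R_\zeta\e\in H^\infty\).

Put \(m=\Sigma\zeta-\zeta\). For a polynomial \(Q\), the function
\(S(Q)\zeta-\R_\zeta Q\) is a polynomial whose coefficients have sum
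\[
 \sum_n\zeta_n\sum_{k>n}Q_k=S(mQ).
\]
Hence \(|S(mQ)|\lesssim\|Q\|_\infty\). By the Hahn--Banach theorem,
\(m_k=\int_\T w^k\,d\varrho(w)\) for a finite measure \(\varrho\), so \(m\) is
a multiplier on \(H^\infty\). The multipliers form a Banach algebra, which
therefore contains \(\tP=e^m\) and \(P^{-1}=e^{-m-\zeta}\). Apply
Lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{corollary}\label{cor:inverse}
Let \(1<p<\infty\), and let \(X=H^p\), or \(X=\mathcal D^p_\alpha\) with
\(\alpha>p-2\). Every nonempty compact convex set \(K\subset\C\) equals
\(K_X(\eta)\) for some bounded \(\R_\eta\). Hence the essential spectra of
Rhaly operators on \(X\) are exactly the sets \(\bigcup_{c\in K}\Gamma_c\)
with \(K\) nonempty, compact and convex.
\end{corollary}

\begin{proof}
Here \(\kappa_n=(n+1)^\delta\) for some \(\delta>0\). Choose a sequence
\((c_j)\) in \(K\) that takes each value from a countable dense subset of
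\(K\) on arbitrarily long runs of consecutive indices. Put
\(\eta=\delta\log2\sum_jc_jv_j\). Then
\(\|\varphi_j\eta\|_q\lesssim2^{-j/q}\), so \(F_\eta\in\Lambda^q_{1/q}\) for
every \(1<q<\infty\). This condition implies boundedness on \(H^p\) by
\cite[Theorems~1--2]{GG1}, and on \(\mathcal D^p_\alpha\) by
\cite[Theorem~1.3]{Shi}. Up to an error tending to zero, the quotients
\eqref{means} are the averages of long runs of consecutive \(c_j\). Their
limits lie in \(K\) by convexity, and they include the dense subset. Thus
\(K_X(\eta)=K\).
\end{proof}

\section{Ces\`aro-type operators of positive measures}\label{sec:measures}

Let \(\mu\) be a finite positive Borel measure on \([0,1)\), and let \(X\) be
a space in \eqref{table}. For \(0\le t<1\), put \(\kappa(t)=\kappa_n\), where
\(n=\lfloor t/(1-t)\rfloor\). Let \(d_+\) and \(d_-\) be the upper and lower
limits of
\[
 \frac1{\log(\kappa(t_2)/\kappa(t_1))}\int_{[t_1,t_2)}\frac{d\mu(t)}{1-t}
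 \qquad\text{as }\kappa(t_2)/\kappa(t_1)\to\infty .
\]

\begin{corollary}\label{cor:measure}
If \(C_\mu\) is bounded on \(X\), then \(0\le d_-\le d_+<\infty\) and
\begin{align*}
 \sigma(C_\mu)&=\{\mu_n:n\ge0\}\cup\{\lambda:|\lambda-d_+/2|\le d_+/2\},\\
 \sigma_e(C_\mu)&=\{\lambda:|\lambda-d_+/2|\le d_+/2,\
 |\lambda-d_-/2|\ge d_-/2\}.
\end{align*}
The index of \(\lambda-C_\mu\) is \(-1\) on \(\Omega_{d_-}\).
\end{corollary}

\begin{proof}
The moments are nonincreasing and \(\kappa_{2n}\asymp\kappa_n\), so
\eqref{coarse} gives \((n+1)\mu_n\lesssim1\). Put \(\rho_n=n/(n+1)\) and
\(M(t)=\int_{[0,t)}(1-x)^{-1}\,d\mu(x)\). Then
\[
 \sum_{k\le n}\mu_k-M(\rho_n)
 =\int_{[\rho_n,1)}\frac{1-t^{n+1}}{1-t}\,d\mu(t)
 -\int_{[0,\rho_n)}\frac{t^{n+1}}{1-t}\,d\mu(t).
\]
The first integral is at most \((n+1)\mu([\rho_n,1))\le e(n+1)\mu_n\), and
the second is at most \((n+1)\mu_{n+1}\). Since \(M\) is monotone, we get
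\(M(t)=\sum_{k\le n}\mu_k+O(1)\) for \(\rho_n\le t<\rho_{n+1}\). Hence
\(K=[d_-,d_+]\). The discs \(\Omega_c\) increase with \(c\ge0\), and
Theorem~\ref{thm:main} gives the result.
\end{proof}

\begin{remark}
Let \(A\subset\mathbb N\), and let
\(\mu=\sum_{k\in A}2^{-k}\delta_{1-2^{-k}}\). This is a Carleson measure, so
\(C_\mu\) is bounded on \(H^p\) for \(1\le p<\infty\) by \cite{GGM}. The
numbers \(d_+\) and \(d_-\) are \(p/\log2\) times the upper and lower Banach
densities of \(A\). If \(A\) is the set of integers in
\(\bigcup_m[2^m,2^m+m]\), the essential spectrum is the whole closed disc
with diameter \([0,p/\log2]\), although
\(\mu_0+\dots+\mu_n=o(\log n)\). So it is essential that both endpoints in
\eqref{means} are allowed to move.
\end{remark}

\begin{remark}
Let \(d\mu(t)=dt/\log(e/(1-t))\). Then \(C_\mu\) is bounded on \(\BMOA\) and
\(\mathcal B\) by \cite{GGM}, and on \(B^p\), \(1<p<\infty\), by
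\cite[Corollary~7.1]{Shi}. Here \(M(t)=\log\log(e/(1-t))\). Thus the
essential spectrum is \(\Gamma_1\) on \(\BMOA\) and \(\mathcal B\), and
\(\Gamma_{p'}\) on \(B^p\). On the classical Dirichlet space, the spectrum
consists of the moments and the disc \(|\lambda-1|\le1\).
\end{remark}

\end{document}
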